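# Herbrand nets and higher-order recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut-elimination in McKinley's Herbrand nets is not confluent: the witnesses obtained depend on the order in which cuts are reduced. We ask what a net computes if no order is chosen and every witness offered at a cut is delivered. This process, which we call saturation, is confluent and always reaches an Herbrand disjunction, but it may go on producing witnesses for ever. We prove that the resulting sets of witnesses are exactly the languages of higher-order recursion schemes which contain an Herbrand disjunction, and that one cut between two cut-free nets suffices to generate any of them. Quantifier alternation in the cuts matches the order of the scheme up to an additive constant. As a consequence, termination of saturation is decidable, while equality of the witness sets of two proofs is not. The terminating nets form a confluent and strongly normalizing system, into which every derivation translates in polynomial time.

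## 1 Introduction

A cut-free classical proof of $\exists z.C$ displays its constructive content: a finite list of terms, one of which must satisfy $C$. In a proof with cuts, those terms have still to be assembled from the witnesses used inside lemmas, and the result can depend on how one goes about it.

Suppose, for example, that a lemma $\exists x\forall y.R$ is proved like the drinker's formula: try $x=0$, and if a counterexample $a$ turns up, try $x=s(a)$. Take two copies of this lemma, and a proof which uses both, offering the candidates of each copy as counterexamples to the other. McKinley [14] represents this situation by an Herbrand net with two cuts. According to which cut is reduced first, he obtains three witnesses or four. He reads this as evidence that nonconfluence is intrinsic to classical logic, and asks for confluent subsystems.

One may instead decline to choose, and let every candidate meet every counterexample. The sets of candidates of the two copies then satisfy

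$$G_1=\{0\}\cup s(G_2),\qquad G_2=\{0\}\cup s(G_1),$$

and the proof produces all the numerals. It contains no induction, and yet it has defined a set by recursion.

This paper determines how much recursion there is in first-order classical proofs. We call the unrestricted exchange of witnesses across the cuts of a net $F$ its *saturation*, and write $W(F)$ for the set of witnesses which it delivers to the conclusion. This set depends only on the net. No order on the cuts and no evaluation strategy enter its definition.

**Theorem 1.** *Let $\exists z.C$ be a closed formula with $C$ quantifier-free, and let $L$ be a set of closed terms. The following are equivalent:*

1. *$L=W(F)$ for some Herbrand net $F$ for $\exists z.C$;*
2. *$L=W(F)$ for some such net consisting of two cut-free nets joined by one cut;*
3. *$L$ is the language of a higher-order recursion scheme, and contains an Herbrand disjunction for $\exists z.C$.*

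*The translations are effective. Cuts with at most $r$ alternating quantifier blocks give a scheme of order at most $r+1$, and a scheme of order $k$ gives a cut with at most $k+6$ blocks.*

In one direction, we show that a witness offered at a cut behaves as a closure, whose simple type can be read off the rest of the quantifier prefix. In the other, we run the example above with procedures in place of numerals.

Recursion schemes are expressive, but many of their properties are decidable. This gives an answer to the request for a confluent subsystem.

**Theorem 2.** *Saturation is confluent, and it is decidable whether it terminates on a given net. From a derivation of any net one can compute, in polynomial time, a net with the same conclusion on which it terminates.*

We will also see that $W(F)=W(G)$ is undecidable, and that no bound on the complexity of cut formulae suffices to obtain all witness sets.

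### 1.1 Related work

Cut-elimination on Miller's expansion proofs [15] has been studied by McKinley [14], Heijltjes [10], Hetzl and Weller [13], and Aschieri, Hetzl and Weller [3]. Each of these papers proves weak normalization.

The view of a cut as an exchange of witnesses goes back to Coquand [6]. The closest work to ours is that of Alcolei, Clairambault, Hyland and Winskel [2]. They interpret classical proofs as concurrent strategies, obtain Herbrand's theorem by compactness, and observe that the strategy of a proof can be infinite. Saturation is the same idea carried out directly on nets, though we do not use or prove a formal comparison. The characterization and the decision procedures are, to our knowledge, new.

Grammars have been used before to describe witnesses. Hetzl [11] bounds them by a regular tree language, and Hetzl and Straßburger [12] prove a confluence theorem for cuts with one quantifier block. Afshari, Hetzl and Leigh [1] associate an *acyclic* higher-order scheme with a sequent proof; see also Enqvist-Pyk [8]. Its language is finite, and covers the results of a class of reduction strategies. Our schemes are recursive, describe saturation exactly, and exhaust the class of all schemes.

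## 2 Preliminary definitions

### 2.1 Herbrand nets

Fix a signature with a constant and a predicate symbol of positive arity, and a universal theory. *Valid* will mean true in all models of the theory.

A prenex formula is written $Q_1\vec x_1\dots Q_r\vec x_r.P$, with $P$ quantifier-free. The blocks need not be maximal. Their number $r$ is the *rank*, and the formula is *alternating* if adjacent blocks have opposite quantifiers. The De Morgan dual of $A$ is $\bar A$. McKinley's syntax is the case in which every block has length one.

An *expansion tree* is a leaf $\bullet$, a tree $\alpha[\vec a].t$, or a nonempty sum $\varepsilon[\vec M_1].t_1+\dots+\varepsilon[\vec M_n].t_n$. A *cut* is a pair $t\bowtie s$ of trees. Forests of typed trees and cuts are derived by the following rules:

$$\frac{P_1\vee\dots\vee P_n\ \text{valid}}{\bullet:P_1,\ \dots,\ \bullet:P_n}\qquad
\frac{F,\ t:A[\vec x:=\vec a]}{F,\ \alpha[\vec a].t:\forall\vec x.A}\;\forall\mathrm R\qquad
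\frac{F,\ t:A[\vec x:=\vec M]}{F,\ \varepsilon[\vec M].t:\exists\vec x.A}\;\exists\mathrm R$$

$$\frac{F,\ t:B,\ s:B}{F,\ t+s:B}\;\mathrm C\qquad\qquad
\frac{F,\ t:A\qquad G,\ s:\bar A}{F,\ G,\ t\bowtie s}\;\mathrm{Cut}$$

In contraction, $B$ is existential or quantifier-free, and $\bullet+\bullet=\bullet$. Each $\forall\mathrm R$ has its own eigenvariables, which may be used in witnesses and formulae only above that rule. Other free variables are treated as constants.

An *Herbrand net* is a derivable forest. McKinley labels the leaves and characterizes derivability by a switching criterion [14], which we will not need.

The *nodes* of a forest are its $\alpha$-nodes, $\varepsilon$-nodes and cuts. The *parent* of a subtree is the node directly below it, and the parent of an $\varepsilon$-node is that of its sum. We identify an $\alpha$-node with the subtree it begins.

**Definition 3.** *Dependency* is the least transitive relation $\prec$ on nodes such that:

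- $n\prec n'$ if $n$ is the parent of $n'$;
- $b\prec e$ if an eigenvariable of the $\alpha$-node $b$ occurs in a witness of the $\varepsilon$-node $e$;
- $b\prec\kappa$ if an eigenvariable of $b$ is free in the formula of the cut $\kappa$.

The *scope* $\mathrm{sc}(n)$ is the set of $\alpha$-nodes $b\preceq n$.

If $n\prec n'$, then $n$ is introduced below $n'$ in any derivation, so dependency is acyclic. Conversely, a cut-free forest with closed types is a net if its dependency is acyclic and the disjunction of its leaves is valid: introduce the nodes in an order compatible with $\prec$. Note that the scope of an $\alpha$-node consists of itself and the scope of its parent.

A *net for* a closed formula $\exists\vec z.C$, with $C$ quantifier-free, has one tree of that type, its *conclusion*, and otherwise only cuts. An *Herbrand disjunction* for this formula is a finite nonempty set $H$ of tuples such that $\bigvee_{\vec w\in H}C[\vec z:=\vec w]$ is valid. A net for an arbitrary closed prenex formula $A$ can be brought into this form. Cut it against the evident cut-free net for $\bar A$ together with the existential Herbrand normal form of $A$.

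### 2.2 Recursion schemes

Ground types have order $0$, and $\mathrm{ord}(\sigma\to\tau)=\max(\mathrm{ord}\,\sigma+1,\mathrm{ord}\,\tau)$.

A *recursion scheme* [7] has finitely many simply typed nonterminals, a start nonterminal of ground type $o$, and finitely many rules $N\vec y\to s$. Here $s:o$ is built from $\vec y$, nonterminals and function symbols. A nonterminal may have any number of rules. A closed term of type $o$ is *evaluated* by head reduction to a term $f s_1\dots s_n$, followed by evaluation of each $s_i$.

The *language* of the scheme is the set of finite trees to which the start nonterminal can evaluate. Its *order* is the greatest order of a nonterminal. We impose no safety restriction. We use two known results.

- Given a scheme and a regular tree language, it is decidable whether their languages intersect. This follows from the decidability of the monadic second-order theory of a scheme's tree [16].
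- Given a scheme and a function symbol, it is decidable whether the number of occurrences of that symbol in trees of the language is bounded [5]. Hence finiteness of the language is decidable.

It is convenient to keep first-order terms apart from control. A *tail scheme* has two ground types, $\iota$ for terms and $o$ for *commands*. Function symbols have types $\iota^n\to\iota$, and there is a constant $\mathsf{out}:\iota\to o$. A *procedure type* is a type $\sigma_1\to\dots\to\sigma_n\to o$ in which each $\sigma_i$ is $\iota$ or a procedure type.

Nonterminals and abstractions have procedure types, and variables have procedure types or type $\iota$. Terms of type $\iota$ are therefore first-order terms. We write $\rightsquigarrow$ for any number of head steps, by rules or by $\beta$. The language of a tail scheme with start command $S$ is $\{w\mid S\rightsquigarrow\mathsf{out}\,w\}$.

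**Lemma 4.**

1. *A tail scheme of order $k$ with $\beta$-normal right-hand sides has the same language as a scheme of order $k$.*
2. *A scheme of order $k$ has the same language as a tail scheme of order $k+2$, with start command $N_1(\lambda x.\mathsf{out}\,x)$, in which every nonterminal and procedure variable takes at least one argument.*

*Proof.* For (1), identify $\iota$ with $o$, erase $\mathsf{out}$, and replace each abstraction by a new nonterminal applied to its free variables. In a $\beta$-normal right-hand side, abstractions and variables have order less than $k$.

For (2) we pass continuations, as in Plotkin [17]. Replace $o$ by $(\iota\to o)\to o$, each function symbol $f$ by

$$f^*=\lambda y_1\dots y_n k.\ y_1(\lambda x_1.\,\dots\,y_n(\lambda x_n.\,k\,(f x_1\dots x_n))),$$

and each rule $N\vec y\to s$ by $N\vec y\,k\to s^*k$. Head steps of $s$ are mirrored by head steps of $s^*K$, for any closed $K$. By induction on evaluation, if $s$ evaluates to $w$ then $s^*K\rightsquigarrow Kw$. By induction on its length, any head reduction from $s^*K$ to an output passes through $Kw$ for some such $w$. ∎

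## 3 Saturation

### 3.1 Messages and channels

Think of an $\varepsilon$-node as sending its witnesses, and of an $\alpha$-node as receiving them. A node must be copied for each way of supplying the $\alpha$-nodes on which it depends. A witness sent at one quantifier then opens a channel for the next quantifier of the cut formula.

**Definition 5.** Let $F$ be a net for $\exists\vec z.C$. *Messages* and *environments* are defined together by induction.

- If $e$ is an $\varepsilon$-node and $\rho$ is an environment on $\mathrm{sc}(e)$, then $(e,\rho)$ is a message. It is *sent on* the channel $\mathrm{ch}(e,\rho)$.
- An environment is a function $\rho$ from a $\prec$-downward closed set of $\alpha$-nodes to messages, such that each $\rho(b)$ is sent on $\mathrm{ch}(b,\rho)$.

The *channel* of a subtree or $\varepsilon$-node $t$ with parent $n$ is

$$\mathrm{ch}(t,\rho)=\begin{cases}(n,\rho|_{\mathrm{sc}(n)})&\text{if $n$ is a cut or an $\varepsilon$-node,}\\ \rho(n)&\text{if $n$ is an $\alpha$-node.}\end{cases}$$

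The conclusion and its summands have a special *output* channel.

A message $(e,\rho)$ can be regarded as a finite tree, with root $e$ and subtrees $\rho(b)$. An *end* of a channel $c$ is a pair $(t,\rho)$ with $\mathrm{ch}(t,\rho)=c$, where $t$ is a subtree of a cut and $\rho$ is an environment on the scope of its parent.

**Lemma 6.** *Let $c$ be a pair $(\kappa,\rho)$, with $\kappa$ a cut and $\rho$ an environment on its scope, or a message sent inside a cut. Then $c$ has exactly two ends. They lie at the same position in the formula, on opposite sides of one cut.*

*Proof.* The ends of $(\kappa,\rho)$ are the two trees of $\kappa$, each with $\rho$.

For a message $m=(e,\rho)$, use induction on its size and then on the distance of $e$ from its cut. The channel $c_0$ on which $m$ is sent has two ends. One is the sum containing $e$, so the other is an $\alpha$-node $(b,\rho_0)$. The tree above $e$, with $\rho$, is an end of $m$. Any other end lies directly above an $\alpha$-node $b'$ and has $\rho'(b')=m$. Since $\rho'$ is an environment, $b'$ with the restriction of $\rho'$ is an end of $c_0$. So this other end is the tree above $b$, with $\rho_0[b:=m]$. ∎

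We call $(b,\rho_0)$ the *receiver* of $m$. By the lemma, a sender and its receiver have blocks of the same length. We may therefore define the *value* of a message $(e,\rho)$ with witnesses $\vec M$ to be $\vec M\rho$, where $\rho$ replaces the eigenvariables of each $b$ by the value of $\rho(b)$.

**Definition 7.** $W(F)$ is the set of values of the messages sent on the output channel. A run of *saturation* starts with no messages. Each step adds a new message $(e,\rho)$ for which every $\rho(b)$ is already present.

No step disables another, so saturation is confluent. Every fair run produces all the messages. If there are finitely many messages then every run terminates, and otherwise none does.

**Example 8.** Omitting leaves, the net of the introduction is

$$(\varepsilon[0].\alpha[a]+\varepsilon[s(a)].\alpha[b])\bowtie\alpha[g].\varepsilon[h],\qquad
(\varepsilon[0].\alpha[d]+\varepsilon[s(d)].\alpha[e])\bowtie\alpha[h].\varepsilon[g],\qquad \varepsilon[h].$$

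Every value received by $h$ is passed to $a$, and so its successor is received by $g$. The situation is symmetric, and $W(F)$ is the set of all numerals.

### 3.2 Saturation finds an Herbrand disjunction

**Proposition 9.** *$W(F)$ contains an Herbrand disjunction.*

*Proof.* Fix a model $\mathfrak M$ of the theory. We evaluate closed formulae at channels, letting quantifiers range over messages:

- $c\Vdash P$ if $\mathfrak M\models P$;
- $c\Vdash\exists\vec x.A$ if $m\Vdash A[\vec x:=\vec w]$ for some message $m$ sent on $c$, with value $\vec w$;
- $c\Vdash\forall\vec x.A$ if this holds for every such $m$.

Exactly one of $c\Vdash A$ and $c\Vdash\bar A$ holds.

Fix a derivation of $F$. Each tree in a sequent of the derivation is part of a tree of $F$, and so has a channel. We claim that for every sequent, and every environment $\rho$ on the $\alpha$-nodes introduced below it, some non-cut tree $t:A$ of the sequent has $\mathrm{ch}(t,\rho)\Vdash A\rho$. We use induction on the derivation.

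At an axiom the claim is validity. In a contraction, the two trees have the same channel.

If $\exists\mathrm R$ introduces $e$, then $(e,\rho|_{\mathrm{sc}(e)})$ is a message sent on the channel of the principal tree. This message is also the channel of the corresponding tree in the premise. So if that tree satisfies the claim, the principal tree does too.

Suppose that $\forall\mathrm R$ introduces $b$, and that the principal formula fails. Choose a message $m$ at which it fails, and apply the induction hypothesis to $\rho[b:=m]$. This yields a side formula, whose channel and instance do not involve $b$.

At a cut, both cut formulae are evaluated at the same channel. Apply the induction hypothesis to the premise in which the cut formula fails.

At the root of the derivation, the claim says that some member of $W(F)$ satisfies $C$ in $\mathfrak M$. Since $\mathfrak M$ was arbitrary, compactness gives the result. ∎

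In particular, when saturation terminates, the sum of the witnesses in $W(F)$ is a cut-free net.

### 3.3 Saturation and cut-reduction

In Heijltjes' forests [10], dependency is part of the data and is inherited under reduction. Definition 5 makes sense in that generality, provided that an $\alpha$-node has no immediate predecessor except its parent. Consider the following two steps on a cut $\kappa$ whose universal side begins with $b$.

- *Duplication* applies when the other side is $s_0+s_1$. Choose a set of nodes containing $b$, closed upwards under $\prec$, and disjoint from $\kappa$ and its other side. Every $\alpha$-node of the set other than $b$ must have its parent in the set. Replace the set by two copies, and cut the $i$th copy of $b$ against $s_i$. The kingdom of $b$, used in [14], is such a set.
- *Communication* applies when the other side is a single node $e$ with $b\notin\mathrm{sc}(e)$. Substitute the witnesses of $e$ for the eigenvariables of $b$, and cut the two subtrees against each other. The new cut has scope $\mathrm{sc}(e)$, and in every scope $b$ is replaced by $\mathrm{sc}(e)$.

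**Proposition 10.** *If $F$ reduces to $F'$ by either step, then $W(F')\subseteq W(F)$.*

*Proof.* For duplication, map each copy to its original. This map respects parents and is bijective on each scope. By induction it takes messages to messages with the same value, and commutes with $\mathrm{ch}$.

For communication, extend each environment on a scope which contained $b$ by $b\mapsto(e,\rho|_{\mathrm{sc}(e)})$, and send the channel of the new cut to that same message. The same induction applies. ∎

## 4 From nets to schemes

The definition of a message compares channels, and a scheme cannot test anything for equality. Lemma 6 removes the need to do so: each end of a channel can carry a procedure representing the other end. In the terminology of Reynolds [18], messages are defunctionalized closures, and we recover the functions.

### 4.1 The scheme of a net

Assign a type to each quantifier prefix. For a block $\vec x$ of length $n$, put

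$$[P]=o,\qquad [\exists\vec x.A]=(\iota^{n+1}\to[A]\to o)\to o,\qquad [\forall\vec x.A]=\iota^{n+1}\to[\bar A]\to[A],$$

with all arguments curried. An existential end enumerates its messages. A universal end accepts one message and becomes the next end. The extra argument of type $\iota$ will hold the message itself, written as a tree.

For an $\alpha$-node $b$ of type $\forall\vec x.A$, let $X_b$ be the list of variables $z_b,\vec a_b,y_b$. Here $z_b:\iota$, the $\vec a_b$ are the eigenvariables of $b$, and $y_b:[\bar A]$. Regard each $\varepsilon$-node $e$ as a function symbol, and put $h_e=e((z_b)_{b\in\mathrm{sc}(e)})$.

For each sum or leaf $u:A$ inside a cut we take a nonterminal $N_u$. It takes the parameters $X_b$, for $b$ in the scope of the parent of $u$, and returns a value of type $[A]$. We order the parameters so that those of the unbroken chain of $\alpha$-nodes directly below $u$ come last, in the order of the chain.

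For each subtree $t:A$ of a cut we now define terms $\mathrm{Own}(t):[A]$ and $\mathrm{Opp}(t):[\bar A]$. The term $\mathrm{Own}(u)$ is $N_u$ applied to its parameters. If $b$ is the parent of $t$, then $\mathrm{Own}(b)$ is the partial application determined by $\mathrm{Own}(b)\,X_b=\mathrm{Own}(t)$. Finally,

$$\mathrm{Opp}(t)=\begin{cases}\mathrm{Own}(t')&\text{if $t$ and $t'$ are the two trees of a cut,}\\ y_b&\text{if the parent of $t$ is the $\alpha$-node $b$,}\\ \mathrm{Opp}(u)\,h_e\,\vec M\,\mathrm{Own}(t)&\text{if $t$ lies above $e=\varepsilon[\vec M]$ in the sum $u$.}\end{cases}$$

Both terms use only variables belonging to the scope of the parent of $t$.

For a set $B$ of $\alpha$-nodes, listed as $b_1,\dots,b_n$ in an order compatible with $\prec$, write

$$\mathrm{Pick}(B;s)=\mathrm{Opp}(b_1)(\lambda X_{b_1}.\ \dots\ \mathrm{Opp}(b_n)(\lambda X_{b_n}.\,s)).$$

Let $u$ be a sum with parent $p$. For each summand $\varepsilon[\vec M].t$ of $u$, with node $e$, the scheme has a rule

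$$\mathrm{Own}(u)\,k\ \to\ \mathrm{Pick}\big(\mathrm{sc}(e)\setminus\mathrm{sc}(p);\ k\,h_e\,\vec M\,\mathrm{Own}(t)\big).$$

The nonterminals of leaves have no rules.

### 4.2 Correctness

For a message $m=(e,\rho)$ in a cut, with $t$ the tree above $e$, let $\hat m$ be the list consisting of $m$ itself, the value of $m$, and $\mathrm{Own}(t)\hat\rho$. Here $\hat\rho$ is the substitution $X_b:=\widehat{\rho(b)}$.

**Lemma 11.** *If $(t,\rho)$ and $(t',\rho')$ are the two ends of a channel, then $\mathrm{Opp}(t)\hat\rho=\mathrm{Own}(t')\hat\rho'$.*

*Proof.* We follow the induction of Lemma 6. For the channel of a cut, the claim is the definition.

Let the channel be a message $m$, sent from the sum $u$ and received by $(b,\rho_0)$. Let $(t,\rho)$ be the end above the sender, and $(t',\rho')$ the end above $b$, so that $\rho'=\rho_0[b:=m]$. Then $\mathrm{Opp}(t')\hat\rho'=y_b\hat\rho'=\mathrm{Own}(t)\hat\rho$. By the induction hypothesis,

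$$\mathrm{Opp}(t)\hat\rho=(\mathrm{Opp}(u)\hat\rho)\,\hat m=(\mathrm{Own}(b)\hat\rho_0)\,\hat m=\mathrm{Own}(t')\hat\rho'.\qquad∎$$

**Lemma 12.** *Let $(u,\rho)$ be the existential end of a channel $c$, and let $K$ be closed.*

1. *If $m$ is sent on $c$, then $(\mathrm{Own}(u)\hat\rho)K\rightsquigarrow K\hat m$.*
2. *Any head reduction from $(\mathrm{Own}(u)\hat\rho)K$ to an output passes through $K\hat m$, for some $m$ sent on $c$.*

*Proof.* By Lemma 6, the messages sent on $c$ are the pairs $(e,\rho')$ with $e$ in $u$ and $\rho'$ extending $\rho$. Such an extension is obtained by choosing, for each new node $b_i$ in turn, a message on the channel of $b_i$ in the environment built so far. By Lemma 11, the corresponding instance of $\mathrm{Opp}(b_i)$ is the instance of $\mathrm{Own}$ at the existential end of that channel.

For (1), use induction on $m=(e,\rho')$. Apply the rule for $e$, and then the induction hypothesis to each $\rho'(b_i)$ in turn.

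For (2), use induction on the length of the reduction. Its first step selects some $e$. The induction hypothesis, applied to each $\mathrm{Opp}(b_i)$ in turn, supplies messages which extend $\rho$ to an environment $\rho'$ on $\mathrm{sc}(e)$. The reduction then reaches $K\hat m$ with $m=(e,\rho')$. ∎

**Proposition 13.** *From $F$ one can compute schemes for $W(F)$ and for the set of all messages of $F$. If the cuts have rank at most $r$, the schemes have order at most $2r$. If the cut formulae are also alternating, they have order at most $r+1$.*

*Proof.* Add a start nonterminal $S:o$. For $W(F)$, give it a rule $S\to\mathrm{Pick}(\mathrm{sc}(e);\mathsf{out}\,\vec M)$ for each node $e=\varepsilon[\vec M]$ of the conclusion, writing tuples with an extra function symbol if necessary. For the set of messages, give it a rule $S\to\mathrm{Pick}(\mathrm{sc}(e);\mathsf{out}\,h_e)$ for every $\varepsilon$-node $e$. As in Lemma 12, $\mathrm{Pick}$ enumerates exactly the environments on $\mathrm{sc}(e)$.

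Each block raises the order of $[A]$ by at most two. For alternating $A$ of rank $r\geq1$, induction gives order $r$ if $A$ is universal, and $r+1$ if it is existential. The parameters of the nonterminals come from formulae of rank less than $r$. Now apply Lemma 4(1). ∎

Together with Proposition 9, this proves the implication from (1) to (3) in Theorem 1.

## 5 From schemes to nets

Let $L$ be the language of a scheme of order $k$, and let $H\subseteq L$ be an Herbrand disjunction for $\exists z.C$. Fix $t_0\in H$. By Lemma 4(2), $L$ is generated by a tail scheme with nonterminals $\vec N$, of types $\vec\theta$, and start command $S=N_1(\lambda x.\mathsf{out}\,x)$.

Two features of Herbrand nets stand in our way. A prenex formula offers only one channel after each message, whereas a procedure has several arguments. Also, sums are nonempty, so every channel carries some message whether we want one or not. We will let all the arguments share one channel, and arrange that an unwanted message can contribute nothing but $t_0$ to the output.

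### 5.1 The program

Add a constant $+:o\to o\to o$, and regard the nonterminals as variables. We are then in the simply typed $\lambda$-calculus. The normal form of a closed command $s$ is a sum of terms $\mathsf{out}\,w$. Let $\mathrm{Out}(s)$ be the set of these $w$. It is invariant under $\beta\eta$, and it can be computed by head reduction, choosing one summand at each $+$.

Put $\bot=t_0$ at type $\iota$, and $\bot=\lambda\vec y.\,\mathsf{out}\,t_0$ at procedure types. If the rules for $N_i$ are $N_i\vec y\to s_1,\dots,N_i\vec y\to s_p$, put $\Phi_i=\lambda\vec y.\,(\mathsf{out}\,t_0+s_1+\dots+s_p)$. The *approximants* are the tuples

$$\vec N^0=\vec\bot,\qquad \vec N^{n+1}=\vec\Phi[\vec N:=\vec N^n],$$

taken up to $\beta\eta$.

A head computation of $S[\vec N:=\vec N^n]$ either stops at $\mathsf{out}\,t_0$ or mirrors a computation of the scheme. Every computation of the scheme which uses at most $n$ rules is mirrored in this way. Since $t_0\in L$, we have

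$$L=\bigcup_n\mathrm{Out}\big(S[\vec N:=\vec N^n]\big).\tag{1}$$

Now define types $\gamma=\vec\theta\to o$, $\delta=\vec\theta\to\gamma\to o$ and $\pi=\delta\to o$. With $p:\pi$, consider

$$\Psi=\lambda r.\ r\,\vec\bot\,\big(\lambda\vec N.\ S+r\,\vec\Phi\,\bot\big)\ :\ \pi,$$

$$\Omega_1=p\,(\lambda\vec d_1c_1.\ c_1\vec d_2),\qquad \Omega_2=p\,(\lambda\vec d_2c_2.\ c_2\vec d_1).$$

The procedure $\Psi$ first announces $\vec\bot$. Whenever it is given a tuple $\vec N$, it runs $S$ and announces $\vec\Phi$. The calls $\Omega_1$ and $\Omega_2$ start two copies of $\Psi$, and hand the announcements of each to the other.

Each $\Omega_i$ uses variables bound in the other. This is impossible in a $\lambda$-term, but it is allowed in a net. We call the two displayed abstractions of $\Omega_1,\Omega_2$ the *outer* ones, and we count both of them as enclosing both calls $c_i\vec d_{3-i}$.

Put these expressions in $\eta$-long normal form. The body of an abstraction is then a sum of commands $\mathsf{out}\,M$ and *calls* $y\,\vec U$. Each argument of a call is a first-order term or an abstraction.

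### 5.2 The net

The *slots* are the positions of procedure types in $\pi$. The whole of $\pi$ is the slot of depth $0$. The children of a slot $\sigma_1\to\dots\to\sigma_n\to o$ are those $\sigma_i$ which are procedure types. We refer to the displayed occurrences of $\delta$ and $\gamma$ by those letters. Since the $\theta_i$ have order at most $k+2$, the greatest depth $D$ of a slot is at most $k+4$.

Every abstraction and procedure variable *sits* at a slot. Both $\Psi$ and $p$ sit at $\pi$. The procedure variables bound by an abstraction at $v$ sit at the corresponding children of $v$. So do the abstractions passed to a variable at $v$.

The cut formula is

$$A=\exists\vec x_1\forall\vec x_2\dots Q\vec x_{D+2}.\ \bigvee_{t\in H}C[z:=t],$$

with alternating blocks. We call the variables of a block its *fields*. Block $j$ has:

- an *anchor field*, which comes first;
- a *data field* for each argument of type $\iota$ of each slot of depth $j-1$;
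- a *result field* for each slot of depth $j-2$.

We compile $\Omega_1,\Omega_2$ into a tree of type $A$, and $\Psi$ into a tree of type $\bar A$. Each call $e$ will be an $\varepsilon$-node, with an $\alpha$-node $b_e$ directly above it.

Every abstraction is *served* by an $\alpha$-node. The abstraction $\Psi$ is served by the root $b_0$ of the tree of type $\bar A$. The abstractions passed in a call $e$ are all served by $b_e$. Thus an abstraction at a slot $v$ of depth $j-1$ is served in block $j$. We identify its variables of type $\iota$ with the eigenvariables in the data fields for $v$. Write $g_i$ for the node serving the outer abstraction of $\Omega_i$.

To *anchor* an $\varepsilon$-node at $b$ is to put the last eigenvariable of $b$ in its anchor field. Any field not mentioned below holds $t_0$. There are three kinds of $\varepsilon$-node.

1. **Calls.** If $y$ sits at $v$, the call $y\,\vec U$ holds its first-order arguments in the data fields for $v$. The calls $\Omega_1,\Omega_2$ form the sum at the root of $A$, and are not anchored. Any other call is a child of the node serving the abstraction which binds $y$. It is anchored at the node serving the innermost abstraction around it, except that $c_i\vec d_{3-i}$ is anchored at $g_{3-i}$.

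2. **Returns.** Let an abstraction, other than the outer two, sit at $v$ and be served by $b$. Each summand of its body gives a child of $b$. For a summand $\mathsf{out}\,M$, the result field for $v$ holds $M$. For a call $e$ whose head sits at $v'$, it holds the eigenvariable of $b_e$ in the result field for $v'$, and the node is anchored at $b_e$.

3. **Idle nodes.** Every $\alpha$-node outside the last block has one further child, with $t_0$ in every field.

Above each return or idle node outside the last block we put a fresh $\alpha$-node, which serves nothing. Nodes in the last block carry leaves.

The conclusion is the sum of $\varepsilon[t]$, for $t\in H$, and $\varepsilon[a_S]$. Here $a_S$ is the eigenvariable of $b_S$ in the result field for the slot of $N_1$. Let $F$ consist of the conclusion and the cut between our two trees.

By induction on nesting, the anchors give the following property:

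> $(*)$ The scope of a call consists exactly of the nodes serving the abstractions which enclose it.

No call depends on a return or idle node, so dependency is acyclic. The leaves of the tree of type $A$ are valid, because $H$ is an Herbrand disjunction. The other tree and the conclusion have leaves whose disjunction is a tautology. So $F$ is obtained by one cut between two cut-free nets, and the cut has rank at most $k+6$.

### 5.3 What the messages mean

Let $m=(e,\rho)$ be a message in block $j$, and let $v$ be a slot of depth $j-1$. By induction on $m$ we define a tuple $\mathrm{Arg}_v(m)$ of closed arguments for a procedure at $v$.

If an abstraction $\lambda\vec y.s$ sits at a slot $v'$ and is served by a node $b$ in the domain of $\rho$, let the substitution $\rho^*$ send $\vec y$ to $\mathrm{Arg}_{v'}(\rho(b))$. Then put

$$\mathrm{Arg}_v(m)=\begin{cases}\vec U\rho^*&\text{if $e$ is a call $y\,\vec U$, other than $\Omega_1,\Omega_2$, with $y$ at $v$,}\\ \vec\bot&\text{otherwise.}\end{cases}$$

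These terms are closed by $(*)$. The first-order components of $\mathrm{Arg}_v(m)$ are the values of the data fields of $m$ for $v$. Hence $\rho^*$ agrees with $\rho$ on variables of type $\iota$.

Suppose that $j\geq2$, so that $m$ is sent on a message $m_0$. Let $\mathrm{Fun}_v(m_0)$ be the component at $v$ of the arguments which $m_0$ assigns to the parent slot of $v$. Put

$$\mathrm{Call}_v(m)=\mathrm{Fun}_v(m_0)\ \mathrm{Arg}_v(m).$$

Let $\mathrm{Res}_v(m)$ be the set of values of the result field for $v$ in the messages sent on $m$.

**Lemma 14.** $\mathrm{Res}_v(m)=\mathrm{Out}(\mathrm{Call}_v(m))\cup\{t_0\}$.

*Proof.* We use induction on the length of the longest $\beta$-reduction from $\mathrm{Call}_v(m)$.

Let $m_0=(e_0,\rho_0)$, let $b$ be the $\alpha$-node above $e_0$, and put $\rho=\rho_0[b:=m]$. By Lemma 6, the messages sent on $m$ are the children of $b$, with environments extending $\rho$. The idle child shows that $t_0\in\mathrm{Res}_v(m)$. Only the returns of an abstraction at $v$ can put anything else in the result field for $v$.

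If $b$ serves no abstraction at $v$, or serves an outer one, then there are no such returns and $\mathrm{Fun}_v(m_0)=\bot$. Both sides of the equation are $\{t_0\}$.

Otherwise $b$ serves an abstraction $\lambda\vec y.(s_1+\dots+s_n)$ at $v$, and $\mathrm{Fun}_v(m_0)$ is its instance under $\rho_0^*$. Since $\vec y$ is nonempty, $\mathrm{Call}_v(m)$ reduces in at least one step to $s_1\rho^*+\dots+s_n\rho^*$. We compare each summand with its return.

If $s_i=\mathsf{out}\,M$, the return has scope $\mathrm{sc}(b)$ and contributes just $M\rho^*$.

If $s_i$ is a call $e$ with head $y$ at $v'$, then $\mathrm{sc}(e)=\mathrm{sc}(b)$ by $(*)$, and so $m'=(e,\rho)$ is a message. It is sent on $\rho(b')$, where $b'$ serves the abstraction binding $y$. As $\mathrm{Fun}_{v'}(\rho(b'))=y\rho^*$, we have $\mathrm{Call}_{v'}(m')=s_i\rho^*$. The return has scope $\mathrm{sc}(b)\cup\{b_e\}$, and the possible values of the environment at $b_e$ are the messages sent on $m'$. So the return contributes $\mathrm{Res}_{v'}(m')$. The term $s_i\rho^*$ is a subterm of a proper reduct of $\mathrm{Call}_v(m)$, so by the induction hypothesis this set is $\mathrm{Out}(s_i\rho^*)\cup\{t_0\}$. ∎

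Let $e_1$ and $e_2$ be the first and second calls of $r$ in $\Psi$. For a message $m$ in block 2, its *announcement* is the part of $\mathrm{Arg}_\delta(m)$ of types $\vec\theta$.

**Lemma 15.** *The tuples $\mathrm{Arg}_\gamma(m)$, for $m$ sent on a message with node $e_1$, are exactly the approximants.*

*Proof.* We first show, by induction on messages, that every announcement, and every $\mathrm{Arg}_\gamma(m)$ with $m$ in block 3, is an approximant.

A message $(e_2,\rho)$ announces $\vec\Phi[\vec N:=\mathrm{Arg}_\gamma(\rho(b_{e_1}))]$, and every other message in block 2 announces $\vec\bot$. For a message $(c_i\vec d_{3-i},\rho)$, the tuple $\mathrm{Arg}_\gamma$ is $\eta$-equal to the announcement of $\rho(g_{3-i})$. For every other message in block 3 it is $\vec\bot$. This completes the induction.

For the converse, let $m_i$ be the unique message of $\Omega_i$, and let $q_i=(e_1,[b_0:=m_i])$. The message $q_i$ is sent on $m_i$ and announces $\vec N^0$.

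Suppose that some message $q$ sent on $m_{3-i}$ announces $\vec N^n$. Then

$$m=\big(c_i\vec d_{3-i},\ [g_i:=q_i,\ g_{3-i}:=q]\big)$$

is a message sent on $q_i$, with $\mathrm{Arg}_\gamma(m)=\vec N^n$. Hence $(e_2,[b_0:=m_i,\ b_{e_1}:=m])$ is sent on $m_i$ and announces $\vec N^{n+1}$. By induction on $n$, for both values of $i$ together, every approximant occurs. ∎

**Proposition 16.** $W(F)=L$.

*Proof.* The scope of $\varepsilon[a_S]$ is $\{b_0,b_{e_1},b_S\}$. An environment on this scope consists of a message $m$ as in Lemma 15, the message of $\Omega_1$ or $\Omega_2$ under which it lies, and a message sent on the resulting instance of the call $S$. By Lemma 14, the values of $a_S$ for a given $m$ form the set

$$\mathrm{Out}\big(S[\vec N:=\mathrm{Arg}_\gamma(m)]\big)\cup\{t_0\}.$$

By Lemma 15 and equation (1), the union of these sets is $L$. The remaining witnesses of the conclusion lie in $H\subseteq L$. ∎

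This proves the implication from (3) to (2), and completes the proof of Theorem 1.

**Remark.** The theorem also holds literally for McKinley's syntax. Proposition 13 already covers blocks of length one. In the net just constructed, split each block into single quantifiers. The anchor field comes first and mentions the last eigenvariable of its anchor, so the first $\varepsilon$-node of a block already has the scope of the whole block. Each of its messages therefore continues in exactly one way through the block, and $W(F)$ is unchanged.

Nor is it important that the quantifiers of $A$ are vacuous. We may conjoin to its matrix a tautology mentioning all the bound variables.

## 6 The terminating nets

We now prove Theorem 2. Confluence was noted after Definition 7. Saturation terminates exactly when the set of messages is finite. By Proposition 13 this set is the language of a scheme which we can compute, so its finiteness is decidable [5].

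It remains to make an arbitrary net terminate. As in polarized classical logic [9], we impose an order of evaluation. Here the order can be recorded in the net itself, by anchors.

**Proposition 17.** *From a derivation of a net for $\exists\vec z.C$ one can compute, in polynomial time, a net for the same formula with finitely many messages.*

*Proof.* Insert vacuous blocks, with the corresponding rules, so that every cut formula alternates. Permute each $\forall\mathrm R$ downwards until it stands directly above the rule introducing its parent. A universal formula now occurs only in the conclusion of its own $\forall\mathrm R$.

The *anchor* of a cut, or of an $\varepsilon$-node inside a cut, is the nearest $\alpha$-node introduced below it, if there is one. Add a vacuous variable to every block of every cut formula. At each $\varepsilon$-node, witness this variable by an eigenvariable of the anchor, or by a constant if there is no anchor. To the matrix on one side of each anchored cut, conjoin a tautology mentioning an eigenvariable of its anchor, and dualize on the other side.

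The result is a derivation with the same conclusion. By induction, the scope of each cut, and of each $\varepsilon$-node inside a cut, now consists of all the $\alpha$-nodes introduced below it.

It suffices to show that finitely many messages are sent inside cuts, since the output messages are built from these. If $m$ has receiver $(b,\rho)$, call the messages $(e,\rho[b:=m])$ with $e$ anchored at $b$ its *successors*. Each message has finitely many successors. Finitely many messages have empty scope, and every other message is a successor of one of its proper subtrees.

Call $m$ *well-founded* if no infinite chain of successors starts from it. By König's lemma, it is enough to show that the messages with empty scope are well-founded.

By induction on the number of blocks remaining, call a channel *safe* if every message sent on it which is itself safe as a channel is well-founded. A channel with no blocks remaining carries no messages, and so is safe. We prove the following by induction on the derivation.

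> Take a sequent with no universal formula, and an environment $\rho$ on the $\alpha$-nodes below it. Suppose that the channels of its trees inside cuts are safe. Then $(e,\rho)$ is well-founded for each $e$ inside a cut which is introduced above the sequent with no intervening $\forall\mathrm R$.

First observe a consequence of the induction hypothesis. Suppose that a $\forall\mathrm R$ introduces $b$, and that the channels of its side formulae are safe. If $m$ is a safe message on the channel of $b$, we may apply the hypothesis to the premise, with $\rho[b:=m]$. All successors of $m$ are then well-founded, and hence so is $m$. Thus the channel of $b$ is safe.

At a cut on a quantified formula, apply this observation to the universal premise. It shows that the channel of the cut is safe, so the induction hypothesis applies to the other premise.

At an $\exists\mathrm R$ introducing $e$ inside a cut, the message $(e,\rho)$ is safe as a channel. This follows from the observation if a $\forall\mathrm R$ stands above the rule, and is trivial otherwise. The message is sent on a safe channel, so it is well-founded. If no $\forall\mathrm R$ stands directly above, the induction hypothesis deals with the remaining nodes.

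In all other cases the claim follows directly from the induction hypothesis. At the root of the derivation it gives the result. ∎

## 7 Comparing the content of proofs

Much can be decided about a single proof. By Proposition 13 and the results recalled in Section 2.2, we have the following.

**Corollary 18.** *Given a net $F$, one can decide whether $W(F)$ is finite, whether a given symbol occurs a bounded number of times in its members, and whether it meets, or is contained in, a given regular tree language.*

Comparing two proofs is another matter. In the next two results, let $C$ be a tautology, so that every nonempty set of terms contains an Herbrand disjunction.

**Corollary 19.** *The relation $W(F)=W(G)$ is undecidable, and indeed not recursively enumerable, even for nets with one cut of rank at most $7$.*

*Proof.* Write words as unary trees. A context-free grammar is then a scheme of order $1$. Equality of context-free languages is undecidable [4], and remains so if we add one fresh word to both languages to make them nonempty. Theorem 1 reduces this problem to ours. Membership in $W(F)$ is decidable by Corollary 18, so inequality is recursively enumerable. Hence equality is not. ∎

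Thus no effective system of equations between proofs can identify exactly those with the same witnesses. Finally, although every cut is dispensable for provability, cuts of high rank cannot be dispensed with if the witnesses are to be preserved.

**Corollary 20.** *For every $r$ there is a net whose witness set is not that of any net with cuts of rank at most $r$.*

*Proof.* Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$, and put

$$L_j=\{f(s^n0,\ s^{\exp_j(n)}0)\mid n\geq0\}.$$

A scheme generates $L_j$ by incrementing a tree and a Church numeral together, and applying the numeral to $j$ copies of the Church numeral two. So $L_j$ is a witness set.

Suppose that $L_j$ is the witness set of a net with cuts of rank at most $r$. By Section 4 it is generated by a tail scheme of order at most $2r$. For a given $n$, take a deterministic bottom-up automaton with $n+3$ states recognizing the trees $f(s^n0,w)$. Interpret $\iota$ by its states, $o$ by sets of states, and procedure types by monotone functions.

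In this finite model, the successive unfoldings of the scheme, starting from the empty command, stabilize. The number of steps needed is bounded by a tower of exponentials in $n$, whose height depends only on $r$. That unfolding already outputs $f(s^n0,s^{\exp_j(n)}0)$.

Normalizing a simply typed term increases its size by at most a tower whose height depends only on the order of its redexes [19]. So $\exp_j(n)\leq\exp_c(n)$ for all large $n$, with $c$ depending only on $r$. This is false for $j>c$. ∎

## 6pt-free summary: Conclusions and further work

When no order of evaluation is imposed on a first-order classical proof, its witnesses are computed by a simply typed recursive program, and every such program arises. The source of the recursion is small. In Section 5 it is the freedom of two $\alpha$-nodes to use each other's eigenvariables above them, with neither depending on the other. Section 6 shows that removing this freedom restores termination.

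The results concern saturation, which bounds the reductions that inherit dependencies (Proposition 10). McKinley's communication step recomputes dependency from the variables which survive substitution, and can lose some of it. We have not characterized the normal forms of his minimal reduction.

Two further questions remain. Rank and order have been matched only up to a constant, and it would be good to know the exact class of languages at each rank. Also, Miller's expansion proofs were designed for higher-order logic. There the types of Section 4 would become polymorphic, and we would not expect termination of saturation to remain decidable.
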